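\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\term}{\textbf}
\newcommand\seq[1]{\langle #1 \rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\def\Cantor{2^\omega}
\def\ZFC{\mathsf{ZFC}}
\def\CH{\mathsf{CH}}
\def\cc{\mathfrak{c}}
\def\dd{\mathfrak{d}}
\def\cS{\mathcal{S}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
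\def\cK{\mathcal{K}}
\def\cF{\mathcal{F}}
\def\Null{\mathrm{null}}

\begin{document}

\title[A Characterization of Sacks's Conjecture]{A Characterization of Sacks's Conjecture: Embedding Every Partial Order is as Hard as Avoiding One Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srinivasan recently proved that $\ZFC$ does not decide Sacks's conjecture on the suborders of the Turing degrees, and that the conjecture follows from $\dd = \cc$. We give necessary and sufficient conditions for it. Suppose that $\cc < \aleph_\omega$ or that $0^\#$ does not exist. Then Sacks's conjecture holds if and only if some countably directed set of continuum many degrees avoids the cone above $0'$, if and only if some set of continuum many reals has a combinatorial property which we call being well spaced. The last condition is sufficient in $\ZFC$ alone. It follows that the conjecture holds in the random model and after adding one Cohen real to any model, so it does not imply $\dd = \cc$. On the other hand, it can fail even if every set of fewer than continuum many reals is null.
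\end{abstract}

\maketitle

\section{Introduction}

Which partial orders occur inside the Turing degrees? Such an order can have no more than continuum many points, and it must be \term{locally countable}, meaning that only countably many points lie below any given one. By \term{Sacks's conjecture} we mean the statement, proposed in~\cite{sacks1963}, that every partial order meeting these two conditions does embed into the Turing degrees.

Sacks proved this for orders of size at most $\omega_1$, and hence under $\CH$. Kumar and Raghavan~\cite{kumar2021} and Higuchi and Lutz~\cite{higuchi2023} proved it for orders of height two. Higuchi and Lutz also found an obstacle at height three, which refutes the Borel version of the conjecture. Very recently, Srinivasan~\cite{srinivasan2026} showed that the conjecture is independent of $\ZFC$: it fails, already at height three, after forcing with a large countable support product of Sacks forcing. He also raised Sacks's bound from $\omega_1$ to the dominating number $\dd$, so that the conjecture is true if $\dd = \cc$.

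This leaves the problem of saying what distinguishes the models in which the conjecture holds from those in which it fails. We will give an answer which is exact unless both $\cc > \aleph_\omega$ and $0^\#$ exists. The answer is not $\dd = \cc$, or any other condition on the cardinals of Cicho\'n's diagram. What matters is whether there is a large, countably directed structure from which one cannot read off a dominating family of functions. We now state the results, working in $\ZFC$ throughout.

\subsection{Well spaced sets of reals}

A \term{slalom} on a set $X$ is a sequence $S = \seq{S(k)}_{k \in \omega}$ of finite subsets of $X$. We write $S \subseteq^* T$ if $S(k) \subseteq T(k)$ for almost all (that is, all but finitely many) $k$. If $X \subseteq \Cantor$, let $\Delta_S(k)$ be the least $n$ such that no two distinct elements of $S(k)$ have the same first $n$ bits.

\begin{definition}
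A set $X \subseteq \Cantor$ is \term{well spaced} if there are a family $\cS$ of slaloms on $X$ and a function $g \colon \omega \to \omega$ with the following properties.
\begin{enumerate}[label=(W\arabic*), leftmargin=43pt]
\item For each $x \in X$ there is $S \in \cS$ such that $x \in S(k)$ for almost all $k$.
\item Every countable subset of $\cS$ has a $\subseteq^*$-upper bound in $\cS$.
\item For each $S \in \cS$ there are infinitely many $k$ such that $\Delta_S(k) \le g(k)$.
\end{enumerate}
\end{definition}

\begin{restatable}{theorem}{embedding}
\label{thm:embedding}
If $X$ is well spaced, then every locally countable partial order of size at most $|X|$ embeds into the Turing degrees. Given a noncomputable real $z$, the embedding can be chosen so that no degree in its image computes $z$.
\end{restatable}

\subsection{The converse}

A \term{$\sigma$-ideal} will mean a nonempty set $I \subseteq \Cantor$ which is closed downwards under $\le_T$ and is \term{countably directed}: each countable subset of $I$ has an upper bound in $I$. An object is \term{$I$-computable} if some member of $I$ computes it. We call $I$ \term{dominating} if every function $\omega \to \omega$ is dominated by an $I$-computable one, and \term{jump-cofinal} if every real is computable from $y'$ for some $y \in I$.

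\begin{restatable}{theorem}{obstacle}
\label{thm:obstacle}
If Sacks's conjecture holds, then there is a $\sigma$-ideal of size continuum which is not dominating.
\end{restatable}

To get from such an ideal back to a well spaced set, we need a mild combinatorial assumption. A \term{cofinal Kurepa family} on a set $Z$ is a family $\cK$ of countable subsets of $Z$ such that for every countable $A \subseteq Z$, some member of $\cK$ contains $A$ and $\{K \cap A \mid K \in \cK\}$ is countable.

\begin{fact}[see {\cite[Section 7.6]{todorcevic2007}}, \cite{nyikos} and \cite{brian2022}]
Every set of size less than $\aleph_\omega$ carries a cofinal Kurepa family. If $\square_\mu$ holds for all singular $\mu$, and in particular if $0^\#$ does not exist, then every set carries one.
\end{fact}

Here is our main theorem.

\begin{restatable}{theorem}{main}
\label{thm:main}
Suppose there is a cofinal Kurepa family on $\cc$, as there is if $\cc < \aleph_\omega$ or if $0^\#$ does not exist. Then the following are equivalent.
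\begin{enumerate}
\item Sacks's conjecture holds.
\item There is a $\sigma$-ideal of size continuum which does not contain $0'$.
\item There is a jump-cofinal $\sigma$-ideal other than $\Cantor$.
\item There is a $\sigma$-ideal of size continuum which is not dominating.
\item There is a well spaced set of size continuum.
\end{enumerate}
Without the Kurepa family, it is still true that (5) implies each of (1), (2), (3), and that each of these implies (4).
\end{restatable}

An ideal as in (3) was constructed from $\CH$ by Shore, in connection with coarse computability~\cite[Theorem 3.24]{hirschfeldt2021}. Since Sacks's conjecture can fail with $\cc = \omega_2$, Theorem~\ref{thm:main} shows that $\ZFC$ does not prove that such an ideal exists.

\subsection{Forcing extensions}

Condition (5) makes no mention of computability, and it is easy to test in generic extensions. Say that $V[G]$ has the \term{covering property} if each of its countable sets of ordinals is contained in a countable set of $V$. All proper forcing extensions have this property.

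\begin{restatable}{theorem}{positive}
\label{thm:positive}
Sacks's conjecture holds in $V[G]$ in each of the following cases.
\begin{enumerate}
\item $V[G]$ has the covering property, satisfies $\cc = |\cc^V|$, and contains a function which is not dominated by any function in $V$. For example, $G$ may be a single Cohen real.
\item $V[G]$ is obtained by adding $\kappa$ random reals with the measure algebra, where $\kappa$ is infinite and $\kappa^{\aleph_0} = \kappa$.
\item $V[G]$ has the covering property and satisfies $\cc = |\cc^V|$, and in $V$ Sacks's conjecture holds and there is a cofinal Kurepa family on $\cc$.
\end{enumerate}
\end{restatable}

Thus one Cohen real restores the conjecture over Srinivasan's model. Case (1) also covers the finite support iteration of amoeba forcing of length $\omega_1$, which adds Cohen reals, leaves $\cc$ unchanged and forces $\cof(\Null) = \omega_1$ (see~\cite{bartoszynski1995}). So the conjecture can hold when $\cc$ is as large as we like and every cardinal in Cicho\'n's diagram is $\omega_1$, which is also their value in the Sacks product over a model of $\CH$. In the other direction, we show that $\dd$ cannot be replaced by $\non(\Null)$ or $\cof(\Null)$ in Srinivasan's embedding theorem.

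\begin{restatable}{theorem}{negative}
\label{thm:negative}
If $\ZFC$ is consistent, then it is consistent that $\non(\Null) = \cc = \omega_2$ and Sacks's conjecture fails.
\end{restatable}

\subsection{Notation}

A real is an element of $\Cantor$, and $J_y$ is the set of reals computable from $y$. We write $f =^* h$ if $f(k) = h(k)$ for almost all $k$, and say that $f$ \term{dominates} $h$ if $f(k) > h(k)$ for almost all $k$. Our pairing function is $\seq{i, n} = 2^i(2n+1) - 1$, so $\seq{0,n} = 2n$ and $\seq{i, n} > n$ for $i > 0$. The $i^\text{th}$ \term{column} of a real $x$ is given by $x^{[i]}(n) = x(\seq{i,n})$. Operations on slaloms are performed at each $k$ separately; for instance $(S \cap Y)(k) = S(k) \cap Y$ for a set $Y$. We also write $\{x\}$ for the slalom with constant value $\{x\}$.

\section{Well spaced sets give embeddings}
\label{sec:embedding}

In this section we prove Theorem~\ref{thm:embedding}. Fix a well spaced set $X$ with witnesses $\cS$ and $g$, and a locally countable partial order $(P, \le_P)$ with $|P| \le |X|$. By renaming its points, we may assume $P \subseteq X$.

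We will build a real $x_p$ for each $p \in P$ by copying the reals of its predecessors into its columns, with finitely many errors in each column. This way of making upper bounds goes back to Kleene, Post and Spector. It is used in~\cite{higuchi2023}, and finite systems of equations between columns like the ones below appear in~\cite[Section 3]{srinivasan2026}. We will build all the reals at once, in $\omega$ stages, in the manner of Sacks's construction of a perfect independent set~\cite{sacks1961}. At stage $k$ each $x_p$ copies from only finitely many other reals, and its remaining bits depend only on $p \rest g(k)$. Condition (W3) provides stages at which these finite strings tell apart all the points relevant to a given requirement.

\subsection{Finite approximations to the order}

First we decide when the copying starts.

\begin{lemma}
\label{lemma:approx}
There are finite sets $D_k(p)$, for $p \in P$ and $k \in \omega$, such that:
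\begin{enumerate}
\item $p \in D_0(p) \subseteq D_1(p) \subseteq \cdots$ and $\bigcup_k D_k(p) = \{q \mid q \le_P p\}$.
\item If $q \in D_k(p)$ then $D_k(q) \subseteq D_k(p)$.
\item For each $p$ there is $S \in \cS$ such that $D_k(p) \subseteq S(k)$ for almost all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define the sets by transfinite recursion on larger and larger downwards closed subsets of $P$, taking unions at limit steps. Suppose they have been defined on $Q \neq P$. Pick $p_0 \notin Q$ and enumerate $C = \{q \mid q \le_P p_0\}$ as $c_0, c_1, \ldots$, allowing repetitions. Let $F_i(k) = D_k(c_i)$ if $c_i \in Q$ and $F_i(k) = \{c_i\}$ otherwise. By (3), (W1) and (W2), there are $S \in \cS$ and $m_0 < m_1 < \cdots$ such that $F_i(k) \subseteq S(k)$ whenever $k \ge m_i$. Put
\[
E_k = \bigcup \{F_i(k) \mid m_i \le k\}.
\]
The sets $E_k \subseteq S(k)$ increase to $C$, and $D_k(q) \subseteq E_k$ for each $q \in E_k \cap Q$. For $p \in C \setminus Q$, let $D_k(p) = \{q \in E_k \mid q \le_P p\}$ if $p \in E_k$, and $D_k(p) = \{p\}$ otherwise. Then (1)--(3) hold on $Q \cup C$.
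\end{proof}

List the strict predecessors of $p$ without repetition as $\pi_p(0), \pi_p(1), \ldots$, in such a way that each $D_k(p) \setminus \{p\}$ is an initial segment of the list. The list may be finite.

\subsection{The construction}

\embedding*

\begin{proof}
We will define numbers $0 = L_0 < L_1 < \cdots$, and stage $k$ will determine the bits in the interval $[L_k, L_{k+1})$.

\medskip\noindent\textbf{Diagrams.}
Suppose $L_k$ is known. A \term{label} at stage $k$ is a binary string of length $g(k)$. A \term{filling} of length $L \ge L_k$ assigns a bit $w(v, m)$ to each label $v$ and each $m \in [L_k, L)$. A \term{diagram} $C$ consists of a set $V$ of labels, a root $v_0 \in V$ and, for each $v \in V$, a string $\sigma_v \in 2^{L_k}$ and a sequence $\rho_v$ of fewer than $|V|$ elements of $V$. There are finitely many diagrams at stage $k$. Given a diagram and a filling $w$ of length $L$, define strings $y_v \in 2^L$ for $v \in V$ by simultaneous recursion on $m$:
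\[
y_v(m) =
\begin{cases}
\sigma_v(m) & \text{if } m < L_k,\\
y_{\rho_v(j)}(n) & \text{if } m = \seq{j+1, n} \ge L_k \text{ and } j < |\rho_v|,\\
w(v, m) & \text{otherwise.}
\end{cases}
\]
Write $C[w]$ for $y_{v_0}$. If $w'$ extends $w$ then $C[w']$ extends $C[w]$. Also, $C[w]$ does not depend on the values of $w$ at labels outside $V$.

\medskip\noindent\textbf{Stage \boldmath$k$.}
Start with any filling of length $L_k + 1$ and carry out the following finitely many tasks in some order. In each one, $w$ denotes the current filling.
\begin{itemize}
\item Task $(C, e, u)$, for a diagram $C$, an index $e \le k$ and a label $u \notin V$. Let $m$ be the least even number which is at least the length of $w$. If $\Phi_e^{C[w']}(m)$ converges for some $w'$ extending $w$, take such a $w'$ of length greater than $m$. Reset $w'(u, m)$ so that it differs from the output, which does not change $C[w']$, and replace $w$ by $w'$.
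\item Task $(C, e)$, for a diagram $C$ and an index $e \le k$. If there are $m$ and an extension $w'$ of $w$ such that $\Phi_e^{C[w']}(m)$ converges to a value other than $z(m)$, replace $w$ by such a $w'$.
\end{itemize}
If there is no suitable $w'$, the task does nothing. Let $w_k$ be the final filling and $L_{k+1}$ its length.

\medskip\noindent\textbf{The reals.}
Define $x_p$ for all $p \in P$ by simultaneous recursion on $m$. For $m \in [L_k, L_{k+1})$, let
\[
x_p(m) =
\begin{cases}
x_{\pi_p(j)}(n) & \text{if } m = \seq{j+1, n} \text{ and } j < |D_k(p)| - 1,\\
w_k(p \rest g(k), m) & \text{otherwise.}
\end{cases}
\]
Whenever $\pi_p(j)$ is defined, we have
\begin{equation}
\label{eq:columns}
x_p^{[j+1]} =^* x_{\pi_p(j)}.
\end{equation}
So $q \le_P p$ implies $x_q \le_T x_p$.

\medskip\noindent\textbf{The true diagram.}
Fix $p$ and suppose that the labels $\bar s = s \rest g(k)$, for $s \in D_k(p)$, are distinct. Let $C$ be the diagram on these labels with root $\bar p$, in which $\sigma_{\bar s} = x_s \rest L_k$ and $\rho_{\bar s}$ lists the labels of $\pi_s(j)$ for $j < |D_k(s)| - 1$. This is a diagram by Lemma~\ref{lemma:approx}(2). We claim:
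\begin{equation}
\label{eq:true}
\text{for every $L \ge L_{k+1}$ there is a filling $w'$ extending $w_k$ with $C[w'] = x_p \rest L$.}
\end{equation}
To see this, set $w'(\bar s, m) = x_s(m)$ for $s \in D_k(p)$ and $m \in [L_{k+1}, L)$, and extend $w_k$ arbitrarily at the other labels. A column which is being copied at stage $k$ is still being copied at every later stage. So induction on $m$ gives $y_{\bar s}(m) = x_s(m)$ for all $s \in D_k(p)$ and $m < L$. In particular, $C[w_k]$ is an initial segment of $x_p$.

\medskip\noindent\textbf{There are no other reductions.}
Suppose $q \not\le_P p$ but $\Phi_e^{x_p} = x_q$. Some $S \in \cS$ satisfies $D_k(p) \cup \{q\} \subseteq S(k)$ for almost all $k$. By (W3), there is $k \ge e$ at which the elements of $D_k(p) \cup \{q\}$ have distinct labels. Let $C$ be the true diagram of $p$ at stage $k$, let $u = q \rest g(k)$, and let $m$ be the number used in task $(C, e, u)$. Since $\Phi_e^{x_p}(m)$ converges, \eqref{eq:true} shows that the task found an extension. Hence $\Phi_e^{x_p}(m) \neq w_k(u, m)$. But $m$ is even, so $x_q(m) = w_k(u, m)$, a contradiction.

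Finally, suppose $\Phi_e^{x_p} = z$. Choose $k \ge e$ at which the true diagram $C$ of $p$ is defined, and let $w$ be the filling at the start of task $(C, e)$. That task must have done nothing. So for every $w'$ extending $w$, if $\Phi_e^{C[w']}(m)$ converges then it equals $z(m)$. By \eqref{eq:true}, for every $m$ there is a $w'$ for which it does converge. Searching for one computes $z$, which is again a contradiction.
\end{proof}

\section{Embeddings give ideals which are not dominating}
\label{sec:obstacle}

Call a locally countable partial order \term{full} if it has infinitely many minimal elements and each of its countable, downwards closed subsets is the set of strict predecessors of some element. Such an order is countably directed. There is one of size continuum. To build it, start with a countably infinite antichain and repeat the following $\omega_1$ times: for each countable, downwards closed set, add a new point whose strict predecessors are the members of that set. This continues the height three order of~\cite{higuchi2023} through all the countable levels.

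We will show that a dominating $\sigma$-ideal which contains a copy of a full order contains every real. The only control we have over the copy is that we can decide which minimal elements lie below a given point. The main difficulty is that a decoder cannot recognize the images of the minimal elements among the other reals it sees. So we will send numbers only approximately, and use a dominating function to round them off. As in the coding arguments for perfect sets in~\cite{groszek1998, lutz2023}, each message also tells the decoder how to read the next one.

\begin{lemma}
\label{lemma:jump}
A dominating $\sigma$-ideal $I$ is closed under the Turing jump.
\end{lemma}

\begin{proof}
If $y \in I$ and $h$ is an $I$-computable function dominating the settling time of the enumeration of $y'$ from $y$, then $y' \le_T y \oplus h$.
\end{proof}

\begin{lemma}
\label{lemma:coding}
Suppose $P$ is full, $I$ is a dominating $\sigma$-ideal, and $f \colon P \to I$ satisfies $p \le_P q \iff f(p) \le_T f(q)$. Then $I = \Cantor$.
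\end{lemma}

\begin{proof}
Fix pairwise disjoint, countably infinite sets $B_0, B_1, \ldots$ of minimal elements of $P$, and $y \in I$ which computes $f(b)$ for every $b \in \bigcup_m B_m$. For nonempty $C \subseteq B_m$, let $p_C$ be a point whose set of strict predecessors is $C$.

\medskip\noindent\textbf{Step 1: Pick a typical subset of \boldmath$B_m$.}
Let $\cC_m$ be an uncountable family of nonempty subsets of $B_m$, none of which contains another. There is $C_m \in \cC_m$ with this property: every real computable from both $y$ and $f(p_{C_m})$ is computable from $f(p_C)$ for some $C \in \cC_m \setminus \{C_m\}$. Indeed, each of the countably many reals in $J_y$ is a counterexample for at most one member of $\cC_m$. Put $y_m = f(p_{C_m})$ and
\[
E_m = \{e \mid \Phi_e^y \text{ is a real computable from } y_m\}.
\]

\medskip\noindent\textbf{Step 2: Prepare the messages.}
For each $n$, apply the property of $C_m$ to the join of the reals $\Phi_e^y$ with $e \in E_m$ and $e < n$. This gives $C(m, n) \in \cC_m \setminus \{C_m\}$ such that $f(p_{C(m,n)})$ computes all of these reals. Pick $b(m,n) \in C_m \setminus C(m,n)$, and let $h_m(n)$ be an index for $f(b(m,n))$ relative to $y$. Note that $h_m(n) \in E_m$.

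\medskip\noindent\textbf{Step 3: Pick a scale.}
Since $I$ is dominating, there is an $I$-computable $h$ which dominates every $h_m$ and satisfies $h(n) > n$ for all $n$. Let $n_0 = 0$ and $n_{i+1} = h(n_i)$. Also fix $y^+ \in I$ which computes every $y_m$, and indices $d_m$ with $y_m = \Phi^{y^+}_{d_m}$.

\medskip\noindent\textbf{Step 4: Code a real.}
Let $c$ be any real. For each $m$, choose a number $i(m)$ of the form $\seq{\seq{d_{m+1}, c(m)}, j}$, with $j$ so large that $h_m(n_{i(m)}) < n_{i(m)+1}$. Let $C^*_m = C(m, n_{i(m)})$. Let $p^*$ be a point whose set of strict predecessors is
\[
\bigcup_m \big(C^*_m \cup \{p_{C^*_m}\}\big),
\]
and put $y^* = f(p^*)$. Then $y^*$ computes $\Phi_e^y$ for every $e \in E_m$ below $n_{i(m)}$. On the other hand, the sets $B_m$ are disjoint, so $b(m, n_{i(m)}) \not\le_P p^*$. Hence $y^*$ does not compute $\Phi^y_e$ for $e = h_m(n_{i(m)})$. It follows that
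\begin{equation}
\label{eq:signal}
n_{i(m)} \le \min\{e \in E_m \mid \Phi_e^y \not\le_T y^*\} < n_{i(m)+1}.
\end{equation}

\medskip\noindent\textbf{Step 5: Decode it.}
Let $v \in I$ compute $y$, $y^+$, $y^*$ and $h$. Given $d_m$, the oracle $v'''$ can find the minimum in \eqref{eq:signal}, uniformly in $d_m$. From this it finds $i(m)$, and therefore both $c(m)$ and $d_{m+1}$. Starting from $d_0$, it computes all of $c$. So $c \in I$ by Lemma~\ref{lemma:jump}.
\end{proof}

\obstacle*

\begin{proof}
Take a full order $P$ of size continuum, add one point $*$ which is incomparable with all the others, and embed the result into the Turing degrees. The reals which are computable from the image of some point of $P$ form a $\sigma$-ideal of size continuum. It omits the image of $*$, so by Lemma~\ref{lemma:coding} it is not dominating.
\end{proof}

\section{Ideals which are not dominating give well spaced sets}
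\label{sec:ideals}

For this section, fix a $\sigma$-ideal $I$ of size continuum which is not dominating. We want slaloms $S$ on $I$ for which $\Delta_S$ has an $I$-computable bound. Given programs for two reals, we can search for a place where they differ, but only if we know that they are distinct. In general it takes a jump to find this out.

This suggests two cases. If the jumps of the members of $I$ do not compute a dominating family, we can afford the jump. If they do, then $I$ turns out to be so rich that it can sort reals into disjoint lists, and between disjoint lists the search always succeeds. In both cases we obtain upper bounds for slaloms from the following standard diagonalization.

A \term{requirement} is a set $R$ of pairs $(k, F)$, with $k \in \omega$ and $F$ finite. A slalom $S$ \term{meets} $R$ if $(k, S(k)) \in R$ for almost all $k$.

\begin{lemma}
\label{lemma:diagonal}
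Let $\cC$ be a nonempty countable family of slaloms on a set $A$, and let $R_0, R_1, \ldots$ be requirements which are met by every finite union of members of $\cC$. Then there is a slalom $S$ on $A$ which meets every $R_j$ and satisfies $C \subseteq^* S$ for all $C \in \cC$.
\end{lemma}

\begin{proof}
Enumerate $\cC$ as $C_0, C_1, \ldots$ and let $U_n = C_0 \cup \cdots \cup C_n$. Choose $k_0 < k_1 < \cdots$ so that $(k, U_n(k)) \in R_j$ whenever $j \le n$ and $k \ge k_n$. Let $S(k) = U_n(k)$ for $k_n \le k < k_{n+1}$, and $S(k) = \emptyset$ for $k < k_0$.
\end{proof}

\subsection{When the jumps are not dominating}

\begin{lemma}
\label{lemma:low}
Suppose some function $g$ is not dominated by any $y'$-computable function with $y \in I$. Then $I$ is well spaced.
\end{lemma}

\begin{proof}
Call a slalom $S$ \term{$y$-slow} if for each computable $\phi \colon \omega \to \omega$ the following holds for almost all $k$: every element of $S(k)$ equals $\Phi_e^y$ for some $e$ with $\phi(e) \le k$. Let $\cS$ consist of the slaloms on $I$ which are $y$-slow for some $y \in I$. The slalom $\{x\}$ is $x$-slow, so (W1) holds.

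If $y \le_T v$ then indices relative to $y$ can be computably translated into indices relative to $v$, so every $y$-slow slalom is $v$-slow. Thus any countably many members of $\cS$ are $v$-slow for a single $v \in I$, and so are their finite unions. Being $v$-slow amounts to countably many requirements, so Lemma~\ref{lemma:diagonal} gives (W2).

If $S$ is $y$-slow, then for almost all $k$ the elements of $S(k)$ have indices at most $k$. For each pair $e, e' \le k$, the oracle $y'$ can decide whether $\Phi_e^y$ and $\Phi_{e'}^y$ converge to different values at some argument, and if so find such an argument. So a $y'$-computable function dominates $\Delta_S$, and (W3) follows.
\end{proof}

\subsection{When the jumps are dominating}

In this subsection and the next, assume that the hypothesis of Lemma~\ref{lemma:low} fails. So every function is dominated by a $y'$-computable one, for some $y \in I$. The next lemma adapts the characterizations of the high degrees due to Martin~\cite{martin1966} and Jockusch~\cite{jockusch1972}.

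\begin{lemma}
\label{lemma:high}
Let $y \in I$ and let $\cF$ be a nonempty set of total $y$-computable functions such that $\{e \mid \Phi_e^y \in \cF\}$ is arithmetic in a member of $I$. Then there is an $I$-computable sequence $\seq{u_i}_{i \in \omega}$ of total functions which has the same members as $\cF$ up to $=^*$. Consequently, any countably many $I$-computable functions are dominated by a single $I$-computable function.
\end{lemma}

\begin{proof}
Given $z \in I$, choose $v \ge_T z$ in $I$ such that $v'$ computes a function dominating the settling time of $z''$ relative to $z'$. Then $z'' \le_T v'$. By induction, every set which is arithmetic in a member of $I$ is computable from $v'$ for some $v \in I$.

So by the limit lemma, the indices of members of $\cF$ can be enumerated as $e_i = \lim_s e_{i,s}$, where the array $e_{i,s}$ is $I$-computable. To compute $u_i(n)$, find the least $s \ge n$ such that $\Phi^y_{e_{i,s}}(n)$ halts within $s$ steps, and return its output. Then $u_i$ is total and $u_i =^* \Phi^y_{e_i}$.

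For the last statement, let $y \in I$ compute each of the given functions and let $\cF$ consist of all total $y$-computable functions. Then $k \mapsto 1 + \max_{i \le k} u_i(k)$ dominates every member of $\cF$.
\end{proof}

Call a slalom $S$ on $I$ \term{tame} if $\Delta_S$ is dominated by an $I$-computable function. A finite union of slaloms is tame as soon as the union of any two of them is.

For $y \in I$ and $Y \subseteq I$, say that $S$ is \term{$y$-listed in $Y$} if either $S(k)$ is almost always empty, or there are a real $u$ and a function $h$, both computable from $y$, such that every column of $u$ belongs to $Y$ and
\[
S(k) \subseteq \{u^{[n]} \mid n \le h(k)\} \quad\text{for almost all } k.
\]
Say that $S$ is \term{listed in $Y$} if this holds for some $y \in I$. Tameness and being $y$-listed in $Y$ both pass from $S$ to any $T \subseteq^* S$.

\begin{lemma}
\label{lemma:disjoint}
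If $S$ and $T$ are tame and are listed in disjoint sets, then $S \cup T$ is tame.
\end{lemma}

\begin{proof}
We may assume that the listings are witnessed by $u, h$ and by $\tilde u, \tilde h$. No column of $u$ equals a column of $\tilde u$. So given $k$, an $I$-computable search finds a disagreement between $u^{[n]}$ and $\tilde u^{[l]}$ for each $n \le h(k)$ and $l \le \tilde h(k)$. Together with the bounds for $\Delta_S$ and $\Delta_T$, this bounds $\Delta_{S \cup T}$.
\end{proof}

\begin{lemma}
\label{lemma:list}
Let $y \in I$, let $N \subseteq I$ be a $\sigma$-ideal, and let $Y$ be either $J_y \cap N$ or $J_y \setminus N$. Then there is a slalom $T_Y$, listed in $Y$, such that $S \subseteq^* T_Y$ for every $S$ which is $y$-listed in $Y$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set of $y$-computable reals all of whose columns are in $Y$. If $\cF$ is empty, take the empty slalom. Otherwise, note that the countable set $J_y \cap N$ has an upper bound $z \in N$, so it equals $J_y \cap J_z$. Hence the index set of $\cF$ is arithmetic in $y \oplus z$. Also, $\cF$ is closed under changing finitely many bits. Take the sequence given by Lemma~\ref{lemma:high}, replace any values greater than $1$ by $1$, and add all finite changes of its terms. The result is an $I$-computable sequence $\seq{v_i}_{i \in \omega}$ whose range is exactly $\cF$.

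Define a real $u$ by $u^{[\seq{i,n}]} = v_i^{[n]}$. Let $h$ be an $I$-computable function dominating all $y$-computable functions, and put $T_Y(k) = \{u^{[n]} \mid n \le h(k)\}$. If $v_i$ and $h_0$ witness that $S$ is $y$-listed in $Y$, then $\seq{i, h_0(k)} < h(k)$ for almost all $k$. Thus $S \subseteq^* T_Y$.
\end{proof}

\subsection{Fitting the slaloms together}

We will cut $I$ up using a family of small $\sigma$-ideals. The next lemma is the only place where the Kurepa family is used.

\begin{lemma}
\label{lemma:kurepa}
Suppose there is a cofinal Kurepa family on $\cc$. Then there is a family $\cN$ of $\sigma$-ideals contained in $I$ such that:
\begin{enumerate}
\item Each member of $\cN$ has size at most $\omega_1$, and is countable if $\cc = \omega_1$.
\item Each countable subset of $I$ is contained in a member of $\cN$.
\item For each countable $A \subseteq I$, the set $\{N \cap A \mid N \in \cN\}$ is countable.
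\end{enumerate}
\end{lemma}

\begin{proof}
If $\cc = \omega_1$, take an increasing $\omega_1$-chain of ideals of the form $J_y$ with union $I$. Otherwise fix a cofinal Kurepa family $\cK$ on $I$. Let $\cN$ consist of the $\sigma$-ideals which are unions of nondecreasing $\omega_1$-sequences from $\cK$. The intersections of the terms of such a sequence with a countable set are eventually constant, which gives (3). For (2), let $A \subseteq I$ be countable. For $\eta < \omega_1$, recursively choose $K_\eta \in \cK$ and $y_\eta \in I$ with
\[
A \cup \bigcup_{\zeta < \eta} J_{y_\zeta} \subseteq K_\eta \subseteq J_{y_\eta}.
\]
Then $\bigcup_\eta K_\eta = \bigcup_\eta J_{y_\eta}$ belongs to $\cN$.
\end{proof}

The slaloms we construct next will agree with each other, up to finitely many errors, wherever they overlap. In this they resemble Koszmider's coherent families of finite-to-one functions~\cite{koszmider1993}. The additional work is to keep them tame.

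\begin{lemma}
\label{lemma:coherent}
If there is a family $\cN$ as in Lemma~\ref{lemma:kurepa}, then $I$ has a well spaced subset of size continuum.
\end{lemma}

\begin{proof}
Enumerate $\cN$ as $\seq{N_\xi}_{\xi < \lambda}$. Whenever $N_\xi \setminus \bigcup_{\zeta < \xi} N_\zeta$ is nonempty, pick a point $x_\xi$ in it, and let $X$ be the set of these points. These differences partition $I$, so Lemma~\ref{lemma:kurepa}(1) gives $|X| = \cc$. Note that every element of $X \cap N_\xi$ is $x_\zeta$ for some $\zeta \le \xi$.

Order $\lambda \times \omega_1$ lexicographically. For each $\xi$, write $X \cap N_\xi$ as the union of a nondecreasing sequence of countable sets $A_{(\xi, \eta)}$, $\eta < \omega_1$, all of which contain $x_\xi$ if it is defined. Every countable subset of $X$ is then contained in some $A_\alpha$.

Say that a slalom $S$ on $I$ is \term{$y$-split} if for every $N \in \cN$, the slalom $S \cap N$ is $y$-listed in $N$ and the slalom $S \setminus N$ is $y$-listed in $I \setminus N$. This property passes to smaller slaloms and to oracles computing $y$, and $\{x\}$ is $x$-split. By recursion on $\alpha \in \lambda \times \omega_1$ we construct slaloms $S_\alpha$ on $A_\alpha$ such that:
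\begin{enumerate}[(a)]
\item $\{x\} \subseteq^* S_\alpha$ for all $x \in A_\alpha$.
\item $S_\alpha \cap A_\beta =^* S_\beta \cap A_\alpha$ for all $\beta < \alpha$.
\item $S_\alpha$ is $y$-split for some $y \in I$.
\item $S_\alpha \cup S_\beta$ is tame for all $\beta \le \alpha$.
\end{enumerate}
These slaloms will witness that $X$ is well spaced. Indeed, (a) gives (W1). By (b), $A_\beta \subseteq A_\alpha$ implies $S_\beta \subseteq^* S_\alpha$, whichever index comes first, and this gives (W2). Since $I$ is not dominating, (d) gives (W3).

Let $\alpha = (\xi, \eta)$ and suppose $S_\beta$ has been constructed for all $\beta < \alpha$.

\medskip\noindent\textbf{Step 1: Pick countably many slaloms to extend.}
There are only countably many sets of the form $A_\alpha \cap N_\zeta$ with $\zeta < \xi$, and each is contained in some $A_{(\zeta, \eta')}$. So we can choose a countable set $\Gamma$ of indices below $\alpha$ such that each of these sets is contained in $A_\gamma$ for some $\gamma \in \Gamma$, and such that $(\xi, \eta') \in \Gamma$ for all $\eta' < \eta$. Let $\cC$ consist of the empty slalom, the slaloms $S_\gamma \cap A_\alpha$ for $\gamma \in \Gamma$, and the slaloms $\{x\}$ for $x \in A_\alpha$.

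\medskip\noindent\textbf{Step 2: Finite unions from \boldmath$\cC$ are tame.}
It is enough to consider unions of two members. Two constant slaloms cause no trouble, and $S_\gamma \cup S_{\gamma'}$ is tame by (d). It remains to consider $\{x\} \cup S_\gamma$. If $x \in A_\beta$ for some $\beta < \alpha$, this is tame by (a) and (d). Otherwise $x = x_\xi$ and $\eta = 0$, so $\gamma = (\zeta, \eta')$ for some $\zeta < \xi$. Then $S_\gamma$ is listed in $N_\zeta$ by (c), while $x \notin N_\zeta$, and Lemma~\ref{lemma:disjoint} applies.

By Lemma~\ref{lemma:high}, a single $I$-computable function $h$ dominates $\Delta_U$ for every finite union $U$ of members of $\cC$.

\medskip\noindent\textbf{Step 3: Define \boldmath$S_\alpha$.}
Choose $y \in I$ such that $A_\alpha \subseteq J_y$ and every member of $\cC$ is $y$-split. Let $\mathcal{Y}$ be the family of all sets $J_y \cap N$ and $J_y \setminus N$ with $N \in \cN$. It is countable by Lemma~\ref{lemma:kurepa}(3). For $Y \in \mathcal{Y}$, let $T_Y$ be given by Lemma~\ref{lemma:list}. Consider these countably many requirements on a slalom $S$:
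\begin{enumerate}[label=(R\arabic*), leftmargin=43pt]
\item $S \cap A_\gamma \subseteq^* S_\gamma$ for each $\gamma \in \Gamma$.
\item $S \cap Y \subseteq^* T_Y$ for each $Y \in \mathcal{Y}$.
\item $h$ dominates $\Delta_S$.
\end{enumerate}
Each $C \in \cC$ meets (R1), by (a) and (b) below $\alpha$. It also meets (R2): since $C$ is $y$-split and the columns of a $y$-computable real lie in $J_y$, the slalom $C \cap Y$ is $y$-listed in $Y$. So finite unions from $\cC$ meet (R1) and (R2), and they meet (R3) by Step 2. Let $S_\alpha$ be the slalom on $A_\alpha$ provided by Lemma~\ref{lemma:diagonal}.

\medskip\noindent\textbf{Step 4: Check (a)--(d).}
Property (a) is immediate. For (c), choose $v \in I$ such that each of the countably many $T_Y$ is $v$-listed in $Y$. Since $A_\alpha \subseteq J_y$, (R2) shows that $S_\alpha$ is $v$-split. By (R3), $S_\alpha$ is tame.

For $\beta \in \Gamma$, property (b) follows from (R1) and $S_\beta \cap A_\alpha \subseteq^* S_\alpha$. If $\beta = (\xi, \eta')$ with $\eta' < \eta$, then $\beta \in \Gamma$ and $S_\beta \subseteq^* S_\alpha$, so (b) and (d) both hold.

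Now let $\beta = (\zeta, \eta')$ with $\zeta < \xi$. Pick $\gamma \in \Gamma$ with $A_\alpha \cap N_\zeta \subseteq A_\gamma$. Then $A_\alpha \cap A_\beta \subseteq A_\gamma$, so
\[
S_\alpha \cap A_\beta \;=^*\; S_\gamma \cap A_\alpha \cap A_\beta \;=^*\; S_\beta \cap A_\alpha,
\]
which is (b). For (d), write $S_\alpha \cup S_\beta$ as the union of $S_\alpha \cap N_\zeta$, $S_\alpha \setminus N_\zeta$ and $S_\beta$. The union of the first two is $S_\alpha$, which is tame. The union of the first and third is tame because it is almost contained in $S_\gamma \cup S_\beta$. The second and third are listed in $I \setminus N_\zeta$ and $N_\zeta$ respectively, so their union is tame by Lemma~\ref{lemma:disjoint}.
\end{proof}

\subsection{Proof of the main theorem}

\main*

\begin{proof}
Assume (5). Theorem~\ref{thm:embedding} gives (1). Now apply its proof to a full order $P$ of size continuum, with $z = 0'$. Then $J = \bigcup_{p \in P} J_{x_p}$ is a $\sigma$-ideal as in (2).

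To get (3), we show that $J$ is jump-cofinal. Fix $p \in P$ whose strict predecessors form an infinite set of minimal elements. Let $c$ be a noncomputable real, so that $c$ takes both values infinitely often. For $i < 2$, let $p_i$ be a point whose set of strict predecessors is $\{\pi_p(j) \mid c(j) = i\}$. Distinct points have reals of distinct degrees, so \eqref{eq:columns} gives
\[
c(j) = i \iff \exists l \; \big(x_p^{[j+1]} =^* x_{p_i}^{[l+1]}\big).
\]
Thus $c$ and its complement are both $\Sigma^0_2$ in $y = x_p \oplus x_{p_0} \oplus x_{p_1} \in J$, and so $c \le_T y'$.

Next, (1) implies (4) by Theorem~\ref{thm:obstacle}. An ideal as in (2) or (3) is not closed under the jump, so by Lemma~\ref{lemma:jump} it is not dominating. A jump-cofinal ideal has size continuum, since each jump computes only countably many reals. So (2) and (3) imply (4) as well.

Finally, suppose there is a cofinal Kurepa family on $\cc$ and let $I$ be as in (4). If the hypothesis of Lemma~\ref{lemma:low} holds, that lemma gives (5). If not, Lemmas~\ref{lemma:kurepa} and~\ref{lemma:coherent} do.
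\end{proof}

\section{Sacks's conjecture in forcing extensions}
\label{sec:forcing}

\subsection{Models where it holds}

\positive*

\begin{proof}
By Theorem~\ref{thm:embedding}, it is enough to find a well spaced set of size continuum in $V[G]$. All three extensions have the covering property. Hence a family of slaloms in $V$ which satisfies (W2) in $V$ still does so in $V[G]$: any countable subfamily is contained in a countable subfamily from $V$.

For (1), let $X = \Cantor \cap V$ and let $\cS$ be the family of all slaloms on $X$ which belong to $V$. In $V$ this family satisfies (W1) and (W2). Each $\Delta_S$ lies in $V$, so any function not dominated by a function in $V$ witnesses (W3).

For (2), let $X = \{r_\xi \mid \xi < \kappa\}$ be the set of generic reals, which has size $\kappa = \cc$. Let $\cS_0$ be the family of slaloms $s \in V$ on $\kappa$ with $|s(k)|/k \to 0$. In $V$ it satisfies (W2), by Lemma~\ref{lemma:diagonal} applied to the requirements $|s(k)| \le k/(j+1)$. For $s \in \cS_0$ let $S(k) = \{r_\xi \mid \xi \in s(k)\}$. These slaloms satisfy (W1) and (W2). The probability that $\Delta_S(k) > k$ is at most $|s(k)|^2 2^{-k}$. So by the Borel--Cantelli lemma, $\Delta_S(k) \le k$ for almost all $k$.

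For (3), Theorem~\ref{thm:main} gives a well spaced set of size continuum in $V$. The same $\cS$ and $g$ work in $V[G]$, since (W1) and (W3) are absolute.
\end{proof}

\subsection{A model where it fails}

The next proof matches up isomorphic names over a common root, as Srinivasan does for the Sacks product~\cite{srinivasan2026}. Because of Theorem~\ref{thm:main}, we only have to make reals agree for a long time, and the forcing argument involves no coding.

\negative*

\begin{proof}
Assume $\CH$ in $V$. Consider trees of finite sequences $t$ with $t(n) < 2^{n+1}$ for all $n < |t|$. Call a node of such a tree \term{complete} if all $2^{|t|+1}$ of its immediate successors are in the tree. Let $\mathbb{Q}$ consist of the nonempty trees in which each node has a complete extension, ordered by inclusion. Let $\mathbb{P}$ be the countable support product of $\omega_2$ copies of $\mathbb{Q}$. We regard its conditions as functions with countable domain, and write $s_i$ for the generic branch at coordinate $i$.

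\medskip\noindent\textbf{Basic properties.}
Say that $q$ \term{reads} a name $\dot f$ for an $\omega$-sequence of ordinals if, below $q$, each $\dot f(n)$ is determined by a ground model table from finitely many values $s_i(l)$ with $i \in \dom(q)$. Such conditions are dense, by the usual fusion argument, which we recall.

At step $n$ we have a condition $p_n$, a finite set $F_n \subseteq \dom(p_n)$ and a level $l_n$. Go through the finitely many ways of choosing a node of length $l_n$ in each $p_n(i)$, $i \in F_n$. For each, restrict the current condition to the chosen nodes and strengthen it to decide $\dot f(n)$. Then restore, at the coordinates in $F_n$, the nodes incomparable with the chosen ones. Call the final result $p_{n+1}$. Choose $F_{n+1} \supseteq F_n$ so that these sets eventually exhaust all the domains. Choose $l_{n+1}$ so that for $i \in F_{n+1}$, each node of length $l_n$ in $p_{n+1}(i)$ has a complete extension of length less than $l_{n+1}$. The coordinatewise intersection of the $p_n$ is a condition which reads $\dot f$.

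It follows that $\mathbb{P}$ preserves $\omega_1$ and that every new function $\omega \to \omega$ is dominated by an old one. By $\CH$ and the $\Delta$-system lemma, $\mathbb{P}$ has the $\omega_2$-chain condition, and counting tables shows that it forces $\cc = \omega_2$.

Any $\omega_1$ many points of $\prod_n 2^{n+1}$ in the extension are added by $\omega_1$ many coordinates. If $i$ is any other coordinate, then by genericity $s_i$ agrees infinitely often with each of these points, since at a complete node we may choose any successor. The set of points which agree infinitely often with $s_i$ is null. Thus $\non(\Null) = \omega_2$.

\medskip\noindent\textbf{There is no well spaced set of size \boldmath$\omega_2$.}
By Theorem~\ref{thm:main}, this will finish the proof. Suppose $p$ forces that the reals $\dot x_\xi$, $\xi < \omega_2$, are distinct and form a well spaced set with witnesses $\dot{\cS}$ and $g$. By strengthening $p$ and enlarging $g$, we may assume that $g$ is an increasing function in $V$.

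Choose $q_\xi \le p$ reading $\dot x_\xi$. By $\CH$, we can thin out to $\omega_2$ many indices so that the domains form a $\Delta$-system with root $R$ and the conditions agree on $R$. Rename these indices as pairs $(\alpha, n) \in \omega_2 \times \omega$, and put $B_{\alpha,n} = \dom(q_{\alpha,n}) \setminus R$. For each $\alpha$, the union $\bigcup_n q_{\alpha,n}$ is a condition. By (W1) and (W2), there are a stronger condition $p_\alpha$, a name $\dot S_\alpha$ and a strictly increasing $h_\alpha \in V$ such that
\[
p_\alpha \Vdash \dot S_\alpha \in \dot{\cS} \text{ and } \dot x_{\alpha,n} \in \dot S_\alpha(k) \text{ whenever } k \ge h_\alpha(n).
\]

Using $\CH$ and the $\Delta$-system lemma again, find $\alpha \neq \beta$ with $h_\alpha = h_\beta = h$ and a bijection $\theta \colon \dom(p_\alpha) \to \dom(p_\beta)$ with the following properties. It is the identity on the intersection of the two domains. It carries $p_\alpha$ to $p_\beta$. For every $n$, it carries $q_{\alpha,n}$ and the tables for $\dot x_{\alpha,n}$ to $q_{\beta,n}$ and the tables for $\dot x_{\beta,n}$. Since $\theta$ maps $B_{\alpha,n}$ onto the disjoint set $B_{\beta,n}$, neither of these sets meets the intersection of the domains.

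The first $g(h(n+1))$ bits of $\dot x_{\alpha,n}$ are read from finitely many values $s_i(l)$ with $i \in R \cup B_{\alpha,n}$. Decide those with $i \in B_{\alpha,n}$ by lengthening the stems of the trees $p_\alpha(i)$, and make the same changes to the trees $p_\beta(\theta(i))$. The sets $B_{\alpha,n}$ are pairwise disjoint, so we can do this for all $n$ at once. The two resulting conditions still agree on their common domain. Their union forces, for every $n$, that $\dot x_{\alpha,n}$ and $\dot x_{\beta,n}$ have the same first $g(h(n+1))$ bits.

In a generic extension by this condition, take $S \in \cS$ with $S_\alpha \cup S_\beta \subseteq^* S$. If $k$ is large and $h(n) \le k < h(n+1)$, then $S(k)$ contains the distinct reals $x_{\alpha,n}$ and $x_{\beta,n}$. Hence $\Delta_S(k) > g(h(n+1)) \ge g(k)$ for almost all $k$, contradicting (W3).
\end{proof}

\section{Remaining questions}

We have not been able to remove the Kurepa family from Theorem~\ref{thm:main}. Such families need not exist on $\aleph_\omega$: Chang's conjecture $(\aleph_{\omega+1}, \aleph_\omega) \twoheadrightarrow (\aleph_1, \aleph_0)$ rules them out (see~\cite{brian2022}). A model in which the equivalence fails would have to satisfy $\cc > \aleph_\omega$ and contain $0^\#$.

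\begin{question}
Are the five statements in Theorem~\ref{thm:main} equivalent in $\ZFC$?
\end{question}

The proof of Theorem~\ref{thm:obstacle} uses Sacks's conjecture for just one well-founded order. So under the hypothesis of Theorem~\ref{thm:main}, if that order embeds then all locally countable orders of size continuum do, and they can be embedded so as to avoid any given nontrivial cone. However, that order has $\omega_1$ levels, whereas the counterexamples in~\cite{higuchi2023} and~\cite{srinivasan2026} have three. We needed the extra levels to make the ideal countably directed.

\begin{question}
If every locally countable partial order of size continuum and height three embeds into the Turing degrees, must there be a well spaced set of size continuum?
\end{question}

\end{document}
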